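\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Pdual}{\check{\PP}^2}
\newcommand{\Mmod}{\mathscr{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\title[Linear syzygies and ramification of the moduli map]{Linear syzygies and ramification of the moduli map for K3s and hypersurfaces}
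\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14H10; Secondary 14J60, 14J70}
\keywords{K3 surfaces, hypersurfaces, moduli maps, jumping lines, linear syzygies}

\begin{abstract}
We give short proofs of the two main theorems of Faro and Gounelas on the ramification of moduli maps. The first says that the moduli map of the primitive linear system on a general K3 surface of degree $2$ is quasi-finite and has exactly $171$ ramification points. We replace the computer calculation in its proof by generic smoothness, applied to a space of linear syzygies. The second says that $\HH^0(Y,T_X|_Y)=0$ for all smooth hyperplane sections $Y$ of a general hypersurface $X\subset\PP^n$ of degree $d\ge4$, $n\ge3$. We deduce it from a single estimate, with no exceptional case. The same estimate covers cubics when $n\ge7$.
\end{abstract}

\maketitle

\tableofcontents

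\section{Introduction}

Let $(S,H)$ be a polarised complex K3 surface. The smooth curves in $|H|$ define a morphism
\[
\mu\colon |H|_{\sm}\longrightarrow\Mmod_{1+H^2/2}
\]
to the moduli stack of curves. Its differential at $[C]$ is the Kodaira--Spencer map, that is, the coboundary $\HH^0(C,N_{C/S})\to\HH^1(C,T_C)$ of the normal bundle sequence. Since $\HH^0(C,T_C)=0$, we have
\begin{equation}\label{eq:kernel}
\ker d\mu_{[C]}\cong\HH^0(C,T_S|_C).
\end{equation}
Ramification always means the nonvanishing of this kernel, as it does in \cite[Lemma~2.1 and Theorem~4.8]{FG}.

Generic finiteness of such maps has been studied in \cite{DH,BE}, and Chen--Gounelas \cite{CG} prove that $\mu$ is quasi-finite when $H$ generates the Picard group. Faro and Gounelas \cite{FG} determined the ramification for general surfaces of degrees $2$ and $4$. The purpose of this note is to give simpler proofs of both of their main theorems.

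The first concerns degree $2$, where a general $S$ is a double plane with a general sextic $B$ as its branch curve. It is proved in Theorem~\ref{thm:jumping} and Corollary~\ref{cor:degree-two}.

\begin{thmAlph}[{\cite[Theorem~A]{FG}}]\label{thm:A}
Let $(S,H)$ be a general K3 surface of degree $2$, with branch sextic $B$. Then $T_{\PP^2}(-\log B)$ has exactly $171$ jumping lines, and their preimages in $S$ are smooth. These $171$ curves are precisely the ramification points of $\mu$, and $\mu$ is quasi-finite.
\end{thmAlph}

The second, proved in Theorem~\ref{thm:vanishing}, includes the case of quartic K3 surfaces.

\begin{thmAlph}[{\cite[Theorem~B]{FG}}]\label{thm:B}
Fix $n\ge3$ and $d\ge4$. If $X\subset\PP^n$ is a general hypersurface of degree $d$, then $\HH^0(Y,T_X|_Y)=0$ for all smooth hyperplane sections $Y$ of $X$.
\end{thmAlph}

The number $171=\binom{19}{2}$ is the one predicted by the theory of stable bundles \cite{Hulek} and of general complete intersections \cite{BMMN}. Dimca--Sticlaru \cite[Corollary~4.6]{DS} show that it bounds the number of jumping lines of a smooth sextic whenever there are finitely many. The difficulty in Theorem~\ref{thm:A} is to prove that for a general sextic the jumping scheme is finite, is reduced, and contains no tangent line. In \cite[Proposition~4.6]{FG} these three properties are verified for one sextic with Macaulay2, and they are then spread out by a flatness argument. We instead record each jumping line together with the linear syzygy that makes it jump. Such pairs are the zeros of a section of a rank $7$ bundle on a sevenfold, and our sections generate this bundle outside a small locus. The classical incidence argument for the $27$ lines on a cubic surface then gives all three properties by hand.

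For Theorem~\ref{thm:B} we keep the reduction of \cite[Lemma~3.2]{FG} to a condition $\lambda h\in J_g$, where $g$ is the equation of $Y$, $h$ is a transverse derivative and $\lambda$ is a linear form. The locus where this holds is bounded in \cite[Lemma~3.3 and Proposition~3.4]{FG} by stratifying a space of derivations, with a further analysis of Jordan forms for quartic surfaces. We fix $g$ and $\lambda$ instead, and use only that the partial derivatives of $g$ have no common zero.

The paper is organised as follows. Section~\ref{sec:background} expresses both problems in terms of linear syzygies; this material is known, and we include its proofs. Section~\ref{sec:hypersurfaces} proves Theorem~\ref{thm:B} and extends it to cubics with $n\ge7$. Section~\ref{sec:low-degree} proves Theorem~\ref{thm:A}, independently of Section~\ref{sec:hypersurfaces}. No result of \cite{FG} is assumed.

\medskip
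\noindent\textbf{Notation.}
The ground field is $\CC$, and ``general'' means in a dense Zariski open set. Projective spaces and bundles parametrise lines. We write $V_r=\CC[x_0,\dots,x_{r-1}]$, with graded pieces $V_{r,k}$, and $J_g$ for the ideal generated by the partial derivatives of a form $g$.

\section{Background results}\label{sec:background}

For $f\in V_{n+1,d}$ and a hyperplane $\Pi=\PP(W)\subset\PP^n$, consider the linear map
\[
\sigma_{f,\Pi}\colon\HH^0(\OO_\Pi(1))^{\oplus(n+1)}\longrightarrow\HH^0(\OO_\Pi(d)),
\qquad
a=(a_0,\dots,a_n)\longmapsto\sum_{i=0}^n a_i\,\partial_if|_\Pi .
\]
Its kernel is the space of linear syzygies of the partial derivatives of $f$ along $\Pi$. If we regard $a$ as a linear map $W\to\CC^{n+1}$, then $\sigma_{f,\Pi}(a)$ is the function $w\mapsto df_w(a(w))$. So the construction does not depend on coordinates. When $\Pi=\{x_n=0\}$, write $f\equiv g+x_nh \pmod{x_n^2}$ with $g\in V_{n,d}$ and $h\in V_{n,d-1}$. Then
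\begin{equation}\label{eq:sigma}
\sigma_{f,\Pi}(a)=a_0\partial_0g+\dots+a_{n-1}\partial_{n-1}g+a_nh .
\end{equation}

The next two lemmas follow Beauville \cite[\S\S2--3]{BE}. The second goes back to Dutta--Huybrechts \cite[\S5]{DH}, and the splitting in its proof is dual to \cite[Lemma~3.16(d)]{EV}.

\begin{lemma}\label{lem:hypersurface}
Let $n,d\ge3$ with $(n,d)\ne(3,3)$. If $X=\{f=0\}\subset\PP^n$ is a smooth hypersurface of degree $d$ and $Y=X\cap\Pi$ is smooth, then $\HH^0(Y,T_X|_Y)\cong\ker\sigma_{f,\Pi}$.
\end{lemma}

\begin{proof}
In the Euler sequence restricted to $Y$, the map $\HH^1(\OO_Y)\to\HH^1(\OO_Y(1))^{\oplus(n+1)}$ is injective. Indeed, for $n\ge4$ its source is zero, and for $n=3$ it is Serre dual to the surjection $\HH^0(\OO_Y(d-4))^{\oplus4}\to\HH^0(\OO_Y(d-3))$. Hence
\[
\HH^0(T_{\PP^n}|_Y)=\HH^0(\OO_\Pi(1))^{\oplus(n+1)}/\CC e,
\qquad e=(x_0,\dots,x_n)|_\Pi .
\]
The class of $a$ is tangent to $X$ exactly when $\sigma_{f,\Pi}(a)$ vanishes on $Y$, that is, when it is a scalar multiple of $f|_\Pi$. As $\sigma_{f,\Pi}(e)=d\cdot f|_\Pi\ne0$, such a class has a unique representative in $\ker\sigma_{f,\Pi}$.
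\end{proof}

Now let $\pi\colon S\to\PP^2$ be the double cover branched over a smooth sextic $B=\{f=0\}$, and put $H=\pi^*\OO(1)$ and $F=T_{\PP^2}(-\log B)$. Since $\pi_*\OO_S=\OO\oplus\OO(-3)$, the members of $|H|$ are the curves $C_\ell=\pi^{-1}(\ell)$ with $\ell\in\Pdual$. The curve $C_\ell$ is smooth if and only if $\ell$ is transverse to $B$, meaning that $f|_\ell$ has six distinct roots.

\begin{lemma}\label{lem:double-plane}
The bundle $F$ has rank $2$ and degree $-3$, and for every line $\ell$,
\[
\HH^0(C_\ell,T_S|_{C_\ell})\cong\HH^0(\ell,F|_\ell)\cong\ker\sigma_{f,\ell}.
\]
\end{lemma}

\begin{proof}
Near a ramification point, $\pi$ has the form $(u,t)\mapsto(u,v)$ with $v=t^2$. The invariant part of $\pi_*T_S$ has basis $\partial_u$ and $t\partial_t=2v\partial_v$. The anti-invariant part has basis $t\partial_u$ and $\partial_t=2t\partial_v$. Thus $\pi_*T_S=F\oplus T_{\PP^2}(-3)$. Since $\pi$ is finite and $T_{\PP^2}(-3)|_\ell\cong\OO_\ell(-1)\oplus\OO_\ell(-2)$ has no sections, we get the first isomorphism.

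A local section $a$ of $\OO(1)^{\oplus3}$ gives a vector field tangent to $B$ exactly when $f$ divides $\sum a_i\partial_if$. Subtracting a unique multiple of the Euler field makes this sum zero. As the $\partial_if$ have no common zero, we obtain an exact sequence of vector bundles
\[
0\longrightarrow F\longrightarrow\OO(1)^{\oplus3}\xrightarrow{\ (\partial_if)\ }\OO(6)\longrightarrow0 .
\]
This gives the rank and degree. Restricting to $\ell$ and taking sections gives the second isomorphism.
\end{proof}

\section{General hypersurfaces}\label{sec:hypersurfaces}

Most work on the variation of hyperplane sections treats a general section of an arbitrary smooth hypersurface; see \cite{PRT,BE} and, for all $d\ge4$, \cite{BMMN2}. To control all smooth sections of a general hypersurface, we need to know that a syzygy on a given hyperplane imposes more than $n$ conditions on $f$.

Fix $n\ge3$ and $d\ge4$. Let $U\subset V_{n,d}$ be the open set of equations of smooth hypersurfaces in $\PP^{n-1}$. For $(g,[\lambda])$ in the irreducible variety $M=U\times\PP(V_{n,1})$, set
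\[
K(g,\lambda)=\{h\in V_{n,d-1}\mid\lambda h\in J_g\}.
\]
We use the following standard fact.
\begin{itemize}
\item[$(*)$] If $r$ forms of degree $d-1\ge2$ in $r$ variables have no common projective zero, then they have no linear syzygy. Equivalently, the ideal they generate has dimension $r^2$ in degree $d$.
\end{itemize}
Indeed, they form a regular sequence, so their syzygies are generated by the Koszul relations, whose coefficients have degree $d-1$.

\begin{lemma}\label{lem:estimate}
We have $\dim K(g,\lambda)\le2n-1$ on all of $M$, and $\dim K(g,\lambda)\le2n-2$ on a dense open subset.
\end{lemma}

\begin{proof}
Let $\bar J$ be the image of $J_g$ in $V_n/(\lambda)$, a polynomial ring in $n-1$ variables. The kernel of $(J_g)_d\to\bar J_d$ is $\lambda K(g,\lambda)$, so by $(*)$
\[
\dim K(g,\lambda)=n^2-\dim\bar J_d .
\]
The partial derivatives of $g$ have no common zero on $\{\lambda=0\}\cong\PP^{n-2}$, and hence neither do $n-1$ general linear combinations of them. By $(*)$ again, $\dim\bar J_d\ge(n-1)^2$. This is the first bound.

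By semicontinuity, the second bound needs only one point of $M$ with $\dim\bar J_d>(n-1)^2$. Take $g=\sum x_i^d$ and $\lambda=\sum x_i$, and eliminate $x_{n-1}$. Then $\bar J$ contains the ideal $(x_0^{d-1},\dots,x_{n-2}^{d-1})$, which has dimension $(n-1)^2$ in degree $d$. It also contains $(x_0+\dots+x_{n-2})^d$. This form is not in that monomial ideal, because it involves $x_0^{d-2}x_1^2$ and $d\ge4$.
\end{proof}

\begin{theorem}\label{thm:vanishing}
For general $f\in V_{n+1,d}$, the hypersurface $X=\{f=0\}$ satisfies $\HH^0(Y,T_X|_Y)=0$ for all smooth hyperplane sections $Y$.
\end{theorem}

\begin{proof}
Call $f$ \emph{bad for $\Pi$} if $f|_\Pi$ defines a smooth hypersurface in $\Pi$ and $\ker\sigma_{f,\Pi}\ne0$. By Lemma~\ref{lem:hypersurface}, we must show that a general $f$ is bad for no $\Pi$.

Suppose that $f$ is bad for $\Pi=\{x_n=0\}$, and let $a$ be a nonzero element of the kernel. By \eqref{eq:sigma} and $(*)$ we have $a_n\ne0$ and $h\in K(g,a_n)$. So $(g,h)$ lies in the projection of
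\[
\Ic=\{(g,[\lambda],h)\in M\times V_{n,d-1}\mid h\in K(g,\lambda)\}.
\]
By Lemma~\ref{lem:estimate}, the fibres of $\Ic\to M$ have dimension at most $2n-2$, except over a proper closed subset, where the bound is $2n-1$. Hence
\[
\dim\Ic\le\dim M+2n-2=\dim V_{n,d}+3n-3 .
\]
The map $f\mapsto(g,h)$ is linear and surjective. Therefore the forms that are bad for $\Pi$ have codimension at least
\begin{align*}
\dim V_{n,d-1}-(3n-3)&\ge\binom{n+2}{3}-(3n-3)\\
&=n+1+\frac{(n-3)(n^2+6n-4)}{6}\ \ge\ n+1
\end{align*}
in $V_{n+1,d}$. The same holds for every $\Pi$, by a change of coordinates. Hyperplanes depend on $n$ parameters, so the locally closed set of pairs $(f,\Pi)$ with $f$ bad for $\Pi$ has dimension less than $\dim V_{n+1,d}$. It therefore does not dominate $V_{n+1,d}$.
\end{proof}

\begin{remark}
The theorem also holds for $d=3$ and $n\ge7$. In Lemma~\ref{lem:estimate}, use the monomial $x_0x_1x_2$ in place of $x_0^{d-2}x_1^2$. The final inequality becomes $\binom{n+1}{2}-(3n-3)\ge n+1$, which is true for $n\ge7$. For cubics with $n=3,4$ the statement is false \cite[Remark~3.7]{FG}, and our estimate does not decide $n=5,6$.
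\end{remark}

\section{Low degree K3s}\label{sec:low-degree}

\subsection{Degree two K3s}

In this subsection $n=2$ and $d=6$, and we write $x,y,z$ for the coordinates. Let $\Ec_k$ be the vector bundle on $\Pdual$ with fibre $\HH^0(\OO_\ell(k))$ at $\ell$. The maps $\sigma_{f,\ell}$ form a morphism $\sigma_f\colon\Ec_1^{\oplus3}\to\Ec_6$ between bundles of ranks $6$ and $7$. Put
\[
q\colon P=\PP(\Ec_1^{\oplus3})\longrightarrow\Pdual,
\qquad
\Nc=q^*\Ec_6\otimes\OO_P(1).
\]
Then $P$ is a smooth projective sevenfold and $\Nc$ has rank $7$. A point of $P$ is a pair $(\ell,[a])$, with $\ell=\PP(W)$ a line and $a\colon W\to\CC^3$ a nonzero linear map.

Restricting $q^*\sigma_f$ to $\OO_P(-1)$ gives a section $s_f$ of $\Nc$, which depends linearly on $f\in V_{3,6}$. Its zero scheme $Z_f$ satisfies
\begin{equation}\label{eq:fibres}
Z_f\cap q^{-1}(\ell)=\PP(\ker\sigma_{f,\ell}).
\end{equation}

Let $P^\circ\subset P$ be the open set where $a$ is injective and $a(W)\ne W$. Its complement is the union of the loci $\{a(W)\subset W\}$ and $\{\operatorname{rank}a=1\}$. These are bundles over $\Pdual$ with fibres $\PP^3$ and $\PP^1\times\PP^2$, so
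\begin{equation}\label{eq:boundary}
\dim(P\smallsetminus P^\circ)=5 .
\end{equation}

\begin{lemma}\label{lem:rank}
The linear map $V_{3,6}\to\Nc_p$, $f\mapsto s_f(p)$, is surjective for $p\in P^\circ$, and has rank at least $6$ for every $p\in P$.
\end{lemma}

\begin{proof}
Write $p=(\ell,[a])$ with $\ell=\{z=0\}$. By \eqref{eq:sigma}, we need the rank of
\[
(g,h)\longmapsto a_0\partial_xg+a_1\partial_yg+a_2h ,
\]
where $g$ and $h$ are binary forms of degrees $6$ and $5$. The target is the $7$-dimensional space of binary sextics.

Suppose that $a_2\ne0$, as is the case on $P^\circ$, and let $w\in W$ span the kernel of $a_2$. The terms $a_2h$ give the $6$-dimensional space of sextics vanishing at $w$. If $p\in P^\circ$, then $a(w)$ is a nonzero vector of $W$. Choose a linear form $m$ on $W$ vanishing at neither $w$ nor $a(w)$. The image of $(m^6,0)$ takes the value $6m(w)^5m(a(w))\ne0$ at $w$, so the rank is $7$.

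Suppose that $a_2=0$. If the nonzero derivation $a_0\partial_x+a_1\partial_y$ kills two nonzero sextics $g_1,g_2$, then their Jacobian determinant $\Delta$ is zero. Euler's identity gives $y\Delta=6(g_2\partial_xg_1-g_1\partial_xg_2)$, so $g_1/g_2$ is constant. Thus the derivation has kernel of dimension at most $1$ on sextics, and rank at least $6$.
\end{proof}

\begin{theorem}\label{thm:jumping}
For a general sextic $B=\{f=0\}$, the bundle $F=T_{\PP^2}(-\log B)$ has exactly $171$ jumping lines. Each is transverse to $B$ and has splitting type $\OO_\ell\oplus\OO_\ell(-3)$, while all other lines have type $\OO_\ell(-1)\oplus\OO_\ell(-2)$. The jumping scheme, defined by the maximal minors of $\sigma_f$, is reduced.
\end{theorem}

\begin{proof}
Recall that $\dim V_{3,6}=28$, and consider the incidence scheme
\[
\Jc=\{(f,p)\in V_{3,6}\times P\mid s_f(p)=0\},
\]
whose fibre over $f$ is $Z_f$. By Lemma~\ref{lem:rank}, the part $\Jc^\circ$ of $\Jc$ over $P^\circ$ is a vector bundle of rank $21$ on $P^\circ$. So it is smooth and irreducible of dimension $28$. By the same lemma and \eqref{eq:boundary}, the rest of $\Jc$ has dimension at most $5+22=27$.

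The condition that $f|_\ell$ have six distinct roots is open on $\Jc^\circ$. It holds at the point
\[
\ell=\{z=0\},\qquad a=(0,x,y),\qquad f=x^6+y^6-6xy^4z ,
\]
which lies in $\Jc^\circ$ because $x\cdot6y^5+y\cdot(-6xy^4)=0$. So it fails only on a subset of dimension at most $27$.

Neither of these two loci of dimension at most $27$ dominates $V_{3,6}$. Thus, for general $f$, the scheme $Z_f$ is a fibre of $\Jc^\circ\to V_{3,6}$, and all lines in $q(Z_f)$ are transverse to $B$. Source and target are smooth of the same dimension, so $Z_f$ is finite and reduced by generic smoothness. Its number of points is therefore $\int_Pc_7(\Nc)$.

We compute this number as in the Thom--Porteous calculation of \cite[Remark~4.9]{FG}. Let $\eta$ be the class of a line in $\Pdual$ and let $\zeta=c_1(\OO_P(1))$. The exact sequence
\[
0\longrightarrow V_{3,k-1}\otimes\OO(-1)\longrightarrow V_{3,k}\otimes\OO\longrightarrow\Ec_k\longrightarrow0
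\]
gives $c(\Ec_1)=(1-\eta)^{-1}$ and $c(\Ec_6)=(1-\eta)^{-21}$. We have $c_7(\Nc)=\sum_iq^*c_i(\Ec_6)\,\zeta^{7-i}$ and $\sum_jq_*\zeta^{5+j}=c(\Ec_1^{\oplus3})^{-1}$ by \cite[\S\S3.1--3.2]{Fulton}. Hence
\[
\int_Pc_7(\Nc)=\int_{\Pdual}\frac{c(\Ec_6)}{c(\Ec_1)^3}=\int_{\Pdual}(1-\eta)^{-18}=\binom{19}{2}=171 .
\]

By \eqref{eq:fibres}, the fibres of $Z_f\to\Pdual$ are projective spaces, so each nonempty fibre is a single point. Thus $\ker\sigma_{f,\ell}$ has dimension $1$ for exactly $171$ lines and is zero for all others. By Lemma~\ref{lem:double-plane}, this dimension is $h^0(F|_\ell)$, and $\deg F|_\ell=-3$. The splitting types follow.

Finally, near a jumping line $\sigma_f$ is, in suitable frames, the direct sum of the identity of $\OO^{\oplus5}$ and a map $(u,v)\colon\OO\to\OO^{\oplus2}$. Its maximal minors generate the ideal $(u,v)$, and $q$ identifies $Z_f$ locally with $\{u=v=0\}$. So the jumping scheme is isomorphic to $Z_f$, which is reduced.
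\end{proof}

\begin{corollary}\label{cor:degree-two}
For a general K3 surface of degree $2$, the ramification points of $\mu\colon|H|_{\sm}\to\Mmod_2$ are the $171$ curves $C_\ell$ with $\ell$ a jumping line of $F$, and $\mu$ is quasi-finite.
\end{corollary}

\begin{proof}
The jumping lines are transverse to $B$, so these curves are smooth. By \eqref{eq:kernel}, Lemma~\ref{lem:double-plane} and Theorem~\ref{thm:jumping}, they are exactly the points where $d\mu$ has a kernel. On the complement of this finite set $\mu$ is unramified, and so has finite fibres. Hence all fibres of $\mu$ are finite.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Degree four K3s}

For quartics we recover \cite[Corollary~4.12]{FG}.

\begin{corollary}
The map $\mu\colon|\OO_S(1)|_{\sm}\to\Mmod_3$ of a general quartic surface $S\subset\PP^3$ has no ramification points.
\end{corollary}

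\begin{proof}
By \eqref{eq:kernel}, this is the case $(n,d)=(3,4)$ of Theorem~\ref{thm:vanishing}.
\end{proof}

\end{document}
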